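\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\defi}[1]{{\upshape\sffamily #1}}
\newcommand{\Eu}{\operatorname{Eu}}
\newcommand{\cpc}{\operatorname{cap}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ol}[1]{\overline{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Euler obstructions via hyperplane sections]{Euler obstructions for the Lagrangian Grassmannian via hyperplane sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the positive recursion of LeVan and Raicu for the local Euler obstructions of Schubert varieties in $LG(n,2n)$, and hence of the Mihalcea--Singh positivity conjecture for this space. The original proof cancels the signs in relations that come from the work of Boe and Fu on characteristic cycles. We obtain the positive relations directly, using only the general hyperplane section formula for Euler obstructions and the fixed point formula for Euler characteristics. The relations follow from choosing a hyperplane that is stable under a one-dimensional torus.
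\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This note gives a direct proof of the recursion that governs the local Euler obstructions of Schubert varieties in the Lagrangian Grassmannian $X=LG(n,2n)$. Mihalcea and Singh predicted that such obstructions are non-negative on every cominuscule space \cite[Conjecture~10.2]{MS}. LeVan and Raicu \cite{LR} settled the case of $X$, the last one of classical type, by finding a recursion without signs. They start from two relations taken from Boe and Fu \cite[Lemmas~6.2C,~6.2D]{BF}, one of which carries a sign, and iterate them until the signs cancel. The geometric part of their proof therefore lies in \cite{BF}, where characteristic cycles are computed by means of limits of tubes and degrees of singular maps between spheres. We replace both steps by one computation with a torus action. No result of \cite{BF} or \cite{LR} is assumed.

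As in \cite{LR}, the Schubert cells $X_w$ are labeled by the words $w=w_1\cdots w_n$ in two letters $\alpha,\beta$. Let $|w|=n$, and let $d_k(w)$ count the letters $\alpha$ among $w_1,\cdots,w_k$. In the \defi{Bruhat order}, $y\leq w$ means that $X_y\subseteq\ol{X}_w$, or equivalently that $d_k(y)\geq d_k(w)$ for all $k$. We write $\Eu_w$ for MacPherson's \defi{local Euler obstruction} of $\ol{X}_w$ \cite[Section~3]{Mac}, extended by zero to $X$, and $e_{y,w}$ for its value on $X_y$. For $n=0$ the space $X$ is a point, labeled by the empty word. The result that we reprove is the following.

\begin{theorem}[{\cite[Theorem~1.1]{LR}}]\label{thm:main}
The numbers $e_{y,w}$ satisfy the relations below, where $|y'|=|w'|$ throughout, and they are the only numbers that do.
\begin{enumerate}
\item $e_{w,w}=1$, and $e_{y,w}=0$ unless $y\leq w$.
\item $e_{y'\alpha,w}=e_{y'\beta,w}$ for $w=w'\beta$.
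\item $e_{y'\alpha\beta y'',w}=e_{y'\beta\alpha y'',w}$ for $w=w'\sigma\tau w''$, where the letters $\sigma,\tau$ satisfy $\sigma\tau\neq\alpha\beta$.
\item $e_{y'\alpha\beta y'',w}=e_{y'\beta\alpha y'',w}+e_{y'y'',w'w''}$ for $w=w'\alpha\beta w''$.
\item $e_{y'\alpha\alpha,w}=e_{y'\beta\beta,w}$ for $w=w'\beta\alpha$.
\item $e_{y'\alpha\alpha,w}=e_{y'\beta\beta,w}+e_{y',w'}$ for $w=w'\alpha\alpha$.
\end{enumerate}
Consequently, every $e_{y,w}$ is non-negative.
\end{theorem}

Relations (1) and (2) are elementary. We treat the other four together, in the following form.

\begin{theorem}\label{thm:deletion}
Let $w=w'\sigma\tau w''$, where $\sigma,\tau$ are letters, and suppose that either
\begin{itemize}
\item[(A)] $\mu=\alpha\beta$ and $\nu=\beta\alpha$; or
\item[(B)] $\mu=\alpha\alpha$, $\nu=\beta\beta$, $\tau=\alpha$, and $w''$ is empty.
\end{itemize}
For all words $y',y''$ with $|y'|=|w'|$ and $|y''|=|w''|$ we have
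\[
e_{y'\mu y'',w}-e_{y'\nu y'',w}=
\begin{cases}
e_{y'y'',w'w''}&\text{if }\sigma\tau=\mu,\\
0&\text{otherwise.}
\end{cases}
\]
\end{theorem}

The idea is to expand the left side, viewed as a function of $y'y''$, in the basis of Euler obstructions of $LG(n-2,2n-4)$. In any such expansion, the coefficients can be read off from general hyperplane sections in affine charts. We move a general hyperplane in a chart of $X$ until it is stable under a copy of $\C^*$. The fixed locus in the chart is the product of a line with a chart of $LG(n-2,2n-4)$, and this accounts for the deletion of two letters. The smallest case already shows the mechanism.

\begin{example}\label{ex:cone}
Near the point $X_{\alpha\alpha}$, we identify $LG(2,4)$ with the space of symmetric $2\times2$ matrices $(x_{ab})$. The variety $\ol{X}_{\beta\alpha}$ is the cone $x_{11}x_{22}=x_{12}^2$. Its symmetry group $GL_2$ moves a general hyperplane to $x_{12}=1$, which cuts out the torus $x_{11}x_{22}=1$. This has Euler characteristic zero, so $e_{\alpha\alpha,\beta\alpha}=0$, as (5) predicts. By contrast, the line $\ol{X}_{\alpha\beta}=\{x_{11}=x_{12}=0\}$ is not preserved by $GL_2$, and $x_{12}=1$ is not general for it. This explains the hypothesis $\tau=\alpha$ in (B).
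\end{example}

LeVan and Raicu also solve their recursion in terms of decorated trees $A(w/y)$. The proof of Theorem~\ref{thm:main} does not involve these trees, but we include the deduction so that their formula also becomes independent of \cite{BF}.

\begin{theorem}[{\cite[Theorem~1.5]{LR}}]\label{thm:trees}
The diagram $A(w/y)$ has exactly $e_{y,w}$ admissible labelings.
\end{theorem}

Several ingredients have earlier sources. The hyperplane section formula is due to Brasselet--L\^e--Seade \cite{BLS} and goes back to Dubson (see \cite{Sch}). It was applied to determinantal varieties by Gaffney--Grulha--Ruas \cite{GGR}. The conical structure of Schubert singularities in $X$ is used in \cite{BF,Br1}. Braden studied the action of the Borel group on conormal spaces in types A and D \cite{Br2}, and compared microlocal multiplicities before and after taking vanishing cycles along a linear form \cite[Theorem~1]{Br1}. Deleting a subword $\alpha\beta$ is familiar from the Kazhdan--Lusztig combinatorics of \cite{LS}. Our contribution is the proof of Theorem~\ref{thm:deletion}. The induction that ends Section~\ref{sec:recursion} and the strategy of Section~\ref{sec:trees} follow \cite{LR}.

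\medskip
\noindent{\bf Organization.} Section~\ref{sec:recursion} contains the entire proof of Theorems~\ref{thm:main} and~\ref{thm:deletion}. Section~\ref{sec:trees} recalls the decorated trees and derives Theorem~\ref{thm:trees}.

\section{The recursion via hyperplane sections}\label{sec:recursion}

In this section we prove Theorems~\ref{thm:main} and~\ref{thm:deletion}, after stating the general facts that we need. The Euler obstruction is a local invariant of a variety, it equals $1$ at smooth points, and it is unchanged by taking a product with a smooth variety \cite[Section~3]{Mac}. For a constructible function $f$ on a complex variety $Z$, let $\int_Zf=\sum_j j\cdot\chi(f^{-1}(j))$, which is additive in $f$ and in $Z$. A variety with a $\C^*$-action has the same Euler characteristic as its fixed locus \cite{BB}, so
\begin{equation}\label{eq:fixed}
\int_Zf=\int_{Z^{\C^*}}f\qquad\text{if $f$ is $\C^*$-invariant.}
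\end{equation}
Next, let $C$ be an irreducible cone of positive dimension in a vector space. For all $l$ in a Zariski dense open set of linear forms, we have
\begin{equation}\label{eq:BLS}
\Eu_C(0)=\int_{C\cap\{l=1\}}\Eu_C.
\end{equation}
Indeed, \cite[Theorem~3.1]{BLS} (see also \cite[Theorem~0.1]{Sch}) states that for any equidimensional germ $(C,0)$ of positive dimension and general $l$, we have $\Eu_C(0)=\sum_S\chi(S\cap\mathbb{B}_\epsilon\cap\{l=t\})\Eu_C(S)$. Here $S$ runs over Whitney strata, $\mathbb{B}_\epsilon$ is a ball around $0$, and $0<|t|\ll\epsilon\ll1$. For a cone we take conical strata and rescale by $1/t$. The ball becomes arbitrarily large and can then be omitted.

We now fix coordinates. Let $v_1,\cdots,v_{2n}$ be a basis of $\C^{2n}$, and write $\C^k=\langle v_1,\cdots,v_k\rangle$ and $a^*=2n+1-a$. The symplectic form is given by $\omega(v_a,v_{a^*})=1$ for $a\leq n$, and $\omega(v_a,v_b)=0$ for $b\neq a^*$. The Schubert cells are the orbits of the group $B\subset Sp(2n)$ of upper triangular matrices:
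\begin{equation}\label{eq:cell}
X_w=\{L\in X:\dim(L\cap\C^k)=d_k(w)\text{ for }k=1,\cdots,n\}.
\end{equation}
The closure $\ol{X}_w$ is defined by the inequalities $\dim(L\cap\C^k)\geq d_k(w)$. The $k$th of these follows from the previous one if $w_k=\beta$, and from the next one if $w_{k+1}=\alpha$. Writing $P_k\subset Sp(2n)$ for the stabilizer of the spaces $\C^j$ with $j\leq n$, $j\neq k$, we get that
\begin{equation}\label{eq:parabolic}
\ol{X}_w\text{ is preserved by }P_n\text{ if }w_n=\beta,\text{ and by }P_{n-1}\text{ if }w_n=\alpha.
\end{equation}

For a word $y$, we let
\[
I=\{k:y_k=\alpha\}\cup\{k^*:y_k=\beta\},\qquad
L_y=\langle v_a:a\in I\rangle\in X_y,\qquad
L_y^-=\langle v_a:a\notin I\rangle.
\]
The \defi{chart} $U_y\subseteq X$ consists of the Lagrangians transverse to $L_y^-$. These are the graphs of the maps $\phi:L_y\to L_y^-$ for which the matrix $x_{ab}=\omega(v_a,\phi v_b)$, $a,b\in I$, is symmetric. Thus $U_y$ is a vector space with origin $L_y$, and its dual is $\operatorname{Sym}^2L_y$, with $x_{ab}=v_av_b$. We view $GL(L_y)$ as the subgroup of $Sp(2n)$ preserving $L_y$ and $L_y^-$. It acts linearly on $U_y$, and its upper triangular elements lie in $B$. In particular, every Schubert cell meets $U_y$ in a set that is stable under dilations.

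Since $\phi v_b=\sum_a\pm x_{ab}v_{a^*}$, we see from \eqref{eq:cell} that $X_y\cap U_y$ is the linear subspace cut out by
\[
N_y=\langle x_{ab}:a,b\in I,\ a+b\leq 2n\rangle\subseteq\operatorname{Sym}^2L_y.
\]
If $\phi$ lies in this subspace and we extend it by zero on $L_y^-$, then $1+\phi$ belongs to $B$ and acts on $U_y$ as the translation by $\phi$. It follows that
\begin{equation}\label{eq:product}
\ol{X}_w\cap U_y=(X_y\cap U_y)\times C,
\end{equation}
where $C$ is a (possibly empty) closed cone in a complementary subspace, whose dual is $N_y$.

We identify functions on words with functions on $X$ that are constant on the cells. The cell $X_w$ is smooth and open in $\ol{X}_w$, which gives Theorem~\ref{thm:main}(1). The matrix $(e_{y,w})$ is therefore unitriangular, and each function $f$ on words has a unique expansion
\[
f=\sum_y m_y(f)\cdot\Eu_y.
\]

\begin{lemma}\label{lem:coefficient}
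There is a Zariski dense open set $\Omega_y\subseteq N_y$ such that for every function $f$ on words and every $l\in\Omega_y$,
\begin{equation}\label{eq:coefficient}
m_y(f)=f(y)-\int_{U_y\cap\{l=1\}}f.
\end{equation}
\end{lemma}

\begin{proof}
By linearity, it suffices to treat each of the finitely many functions $f=\Eu_w$. By \eqref{eq:product}, the restriction of $f$ to $U_y$ is pulled back from $\Eu_C$. Affine spaces have Euler characteristic $1$, so the right side of \eqref{eq:coefficient} is $\Eu_C(0)-\int_{C\cap\{l=1\}}\Eu_C$. If $y\not\leq w$ then $C$ is empty and we get $0$. If $y=w$ then $C=\{0\}$ and we get $1$. If $y<w$ then $C$ is irreducible of positive dimension, and we get $0$ for general $l$ by \eqref{eq:BLS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deletion}]
Let $f=\Eu_w$, and define functions on words of length $n-2$ by
\[
f_0(y'y'')=f(y'\mu y''),\qquad f_1(y'y'')=f(y'\nu y''),\qquad\text{where }|y'|=|w'|.
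\]
We will show that for all $\bar y=y'y''$ and $y=y'\mu y''$ we have
\begin{equation}\label{eq:key}
m_{\bar y}(f_0-f_1)=m_y(f).
\end{equation}
The right side is $1$ if $y=w$ and $0$ otherwise. Hence \eqref{eq:key} says that $f_0-f_1=\Eu_{w'w''}$ if $\sigma\tau=\mu$ and that $f_0-f_1=0$ otherwise, which is the theorem.

Let $p<q$ be the elements of $I$ that come from the two letters of $\mu$. In case (A) we have $p=|y'|+1$ and $q=(p+1)^*=2n-p$, and in case (B) we have $p=n-1$ and $q=n$. We realize $LG(n-2,2n-4)$ by omitting $v_p,v_q,v_{p^*},v_{q^*}$ from the basis. Then $U_{\bar y}$ has coordinates $x_{ab}$ with $a,b\in I\setminus\{p,q\}$, and $N_{\bar y}$ is spanned by those among them that lie in $N_y$.

\smallskip
\noindent{\bf Step 1: choosing the hyperplane.} Let $H\subseteq GL(L_y)$ be the group of upper triangular matrices in case (A), and the group generated by these and $GL(\langle v_{n-1},v_n\rangle)$ in case (B). Then $H\subseteq B$ in case (A), and $H\subseteq P_{n-1}$ in case (B). By \eqref{eq:parabolic}, $H$ preserves $\ol{X}_w$ and $\ol{X}_y$, so it preserves $f$ and $N_y$.

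The monomials in $N_y$ that are not in $N_{\bar y}$ are the following, with $a\in I$:
\begin{itemize}
\item in case (A), $v_av_q$ for $a\leq p$, and $v_pv_a$ for $a\leq q$;
\item in case (B), $v_av_q$ and $v_pv_a$ for $a\leq n$ (note that $n+1\notin I$).
\end{itemize}
Each is obtained from $x_{pq}=v_pv_q$ by applying an elementary matrix $v_p\mapsto v_a$ or $v_q\mapsto v_a$ in the Lie algebra of $H$. The map
\[
H\times N_{\bar y}\longrightarrow N_y,\qquad(h,\bar l)\longmapsto h\cdot(x_{pq}+\bar l),
\]
is therefore a submersion at $(1,0)$, and the image of the dense open set $H\times\Omega_{\bar y}$ meets $\Omega_y$. Since $f$ is $H$-invariant, it follows that \eqref{eq:coefficient} holds for $f$ and some linear form
\[
l=x_{pq}+\bar l\qquad\text{with }\bar l\in\Omega_{\bar y}.
\]

\smallskip
\noindent{\bf Step 2: passing to fixed points.} Let $\C^*\subseteq GL(L_y)$ act with weight $1$ on $v_p$, weight $-1$ on $v_q$, and weight $0$ on the other basis vectors of $L_y$. It preserves $f$ and $l$. Its fixed points in $U_y$ are the pairs $(t,L)\in\C\times U_{\bar y}$, where $t=x_{pq}$ and all other entries in rows $p$ and $q$ vanish. Such a pair represents the Lagrangian
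\[
L\oplus\langle v_p\pm tv_{q^*},\ v_q+tv_{p^*}\rangle.
\]
The two summands involve disjoint sets of basis vectors, so their contributions to the dimensions in \eqref{eq:cell} add up. The second summand contributes the letters $\mu$ if $t=0$. If $t\neq0$ then its leading vectors are $v_{q^*}$ and $v_{p^*}$, and it contributes $\nu$. Thus $f(t,L)=f_0(L)$ for $t=0$, and $f(t,L)=f_1(L)$ for $t\neq0$.

The fixed points on the hyperplane $l=1$ form the graph $t=1-\bar l(L)$ over $U_{\bar y}$, so \eqref{eq:fixed} gives
\[
\int_{U_y\cap\{l=1\}}f
=\int_{U_{\bar y}\cap\{\bar l=1\}}f_0+\int_{U_{\bar y}\cap\{\bar l\neq1\}}f_1
=\int_{U_{\bar y}\cap\{\bar l=1\}}(f_0-f_1)+\int_{U_{\bar y}}f_1.
\]
The last integral equals $f_1(\bar y)$, by \eqref{eq:fixed} applied to dilations. Subtracting from $f(y)=f_0(\bar y)$, we obtain
\[
m_y(f)=(f_0-f_1)(\bar y)-\int_{U_{\bar y}\cap\{\bar l=1\}}(f_0-f_1).
\]
Since $\bar l\in\Omega_{\bar y}$, this is $m_{\bar y}(f_0-f_1)$ by Lemma~\ref{lem:coefficient}, which proves \eqref{eq:key}.
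\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Relation (1) was noted above. Relation (2) follows from \eqref{eq:parabolic}, since the element of $P_n$ given by $v_n\mapsto v_{n+1}$, $v_{n+1}\mapsto-v_n$ sends $L_{y'\alpha}$ to $L_{y'\beta}$. Relations (3) and (4) are case (A) of Theorem~\ref{thm:deletion}, and relations (5) and (6) are case (B).

Each of (2)--(6) expresses $e_{y,w}$ as a sum of terms in which $y$ is replaced by a shorter word, or by a word of the same length that is higher in the Bruhat order. Uniqueness and non-negativity thus follow by induction from (1), once we know that one of these relations applies whenever $y<w$. If $y$ contains $\alpha\beta$, then (3) or (4) applies. Otherwise $y=\beta^{n-b}\alpha^b$ with $b\geq1$. If $w$ ends in $\beta$, then (2) applies. If $w$ ends in $\alpha$, then $b\geq2$, because $\beta^n$ is the only word above $\beta^{n-1}\alpha$, and so (5) or (6) applies.
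\end{proof}

\section{Counting admissible labelings}\label{sec:trees}

In this section we deduce Theorem~\ref{thm:trees} by checking that the labelings obey the recursion, condensing the argument of \cite[Section~3]{LR}. We first restate the definitions given there in terms of brackets.

Read $w$ from left to right, letting each $\alpha$ open a bracket and each $\beta$ close the most recent open one, if any. The \defi{edges} of the rooted tree $A(w)$ are the letters $\alpha$ of $w$, with $G<F$ if $G$ is open when $F$ is reached. The letters that are never closed are the \defi{distinguished edges} $E_1,\cdots,E_r$, numbered from the right. The maximal edges are called \defi{terminal}; they are the letters $\alpha$ not followed by another $\alpha$. We put $c_k=d_k(y)-d_k(w)$, and assign to a terminal edge $T$ in position $k$ the \defi{capacity} $\cpc(T)=c_k$. The tree with these capacities is the \defi{diagram} $A(w/y)$.

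\begin{definition}[{\cite[Definition~1.4]{LR}}]\label{def:admissible}
A labeling $\ell$ of the edges by non-negative integers is \defi{admissible} if:
\begin{itemize}
\item[(a)] $\ell$ is order preserving, and $\ell(T)\leq\cpc(T)$ for all terminal $T$;
\item[(b)] for odd $j\leq r$, the label $\ell(E_j)$ is $\cpc(E_j)$ if $E_j$ is terminal, and is the least label of a child of $E_j$ otherwise;
\item[(c)] for odd $j\leq r$, we have $\ell(E_j)\equiv\ell(E_{j+1})\pmod 2$, where $\ell(E_{r+1})=0$.
\end{itemize}
\end{definition}

Note that $c_j\leq c_{j-1}$ if $w_j=\alpha$, and $c_j\geq c_{j-1}$ if $w_j=\beta$. Given $k$, take the last maximal run of $\alpha$'s in $w$ that starts in a position $\leq k$, and let $T$ be its final letter. Then $T$ is terminal, and
\begin{equation}\label{eq:downhill}
\cpc(T)\leq c_k,\qquad T\geq G\text{ for every $G$ that is open after $k$ letters.}
\end{equation}
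If there is no such run, then $c_k\geq0$. In either case, the existence of an admissible labeling forces $c_k\geq0$.

\begin{lemma}\label{lem:delete}
Let $y=y'\mu y''$ and $w=w'\mu w''$ with $|y'|=|w'|=k$, where either $\mu=\alpha\beta$, or $\mu=\alpha\alpha$ and $w''$ is empty. Let $F$ be the first letter of $\mu$ in $w$. The admissible labelings of $A(w/y)$ with $\ell(F)=c_k$ correspond bijectively, by restriction, to the admissible labelings of $A(w'w''/y'y'')$.
\end{lemma}

\begin{proof}
Let $c=c_k=c_{k+1}=c_{k+2}$, so that every edge in $\mu$ must have label $c$. Deleting these edges affects neither the other capacities nor the parity of the indices of the other distinguished edges. If $F$ has no parent, we only need $c\geq0$, and this holds whenever the smaller diagram has an admissible labeling.

Otherwise, let $G$ be the parent of $F$, and compare the conditions on $\ell(G)$ in the two diagrams. If $F$ is the only child of $G$, then $G$ becomes terminal of capacity $c$, and the conditions agree. If $G$ has another child, then \eqref{eq:downhill} for the smaller diagram gives a terminal edge $T>G$ with $\cpc(T)\leq c$. Some other child of $G$ then has label at most $c$, so $F$ has no effect on (a) or (b).
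\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
We verify relations (1)--(6) for the numbers of admissible labelings, and conclude by the uniqueness in Theorem~\ref{thm:main}. If $y=w$, then only the zero labeling is admissible. If $y\not\leq w$, then some $c_k$ is negative and no labeling is admissible. This gives (1). In (2) and (3), the two diagrams coincide. In (4), replacing $\alpha\beta$ by $\beta\alpha$ in $y$ lowers the capacity of one terminal edge $F$ by $1$. The labelings that are lost have $\ell(F)=\cpc(F)$, and Lemma~\ref{lem:delete} counts them.

In (5) and (6), the edge $E_1$ is terminal, and replacing $y=y'\alpha\alpha$ by $y'\beta\beta$ lowers its capacity $c=c_n$ by $2$ and changes no other capacity. Resetting $\ell(E_1)$ to $c-2$ matches the admissible labelings of $A(w/y)$ that have $\ell(E_2)\leq c-2$ with those of $A(w/y'\beta\beta)$. By (a) and (c), the remaining ones have $\ell(E_2)=c$. In (5) there are none, since \eqref{eq:downhill} gives $\ell(E_2)\leq c_{n-2}=c-1$. In (6) they are counted by Lemma~\ref{lem:delete}.
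\end{proof}

\end{document}
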